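\documentclass[a4paper,11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title{\bf Degree and Approximation Thresholds for Planar Split Thickness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The planar split thickness of a graph is the least $k$ for which the graph can be made planar by replacing each vertex with at most $k$ copies. Eppstein et al.\ proved that the case $k=2$ is NP-hard at maximum degree 15, and gave a 3-approximation. We find the exact degree threshold and the exact asymptotic approximation threshold.

For every $k\ge2$, deciding $k$-splittability is NP-complete on $(2k+1)$-regular graphs, while all graphs of smaller maximum degree are $k$-splittable. Given a $k$-splittable graph, we construct in polynomial time a planar split with $2k+O(\sqrt k)$ copies per vertex, and we show that achieving $2k-10\sqrt k$ is NP-hard for every $k\ge100$. The same reduction shows that ordinary thickness is NP-hard to approximate within any factor below~2. We also give an $8/3$-approximation that holds for all $k$.
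\end{abstract}

\section{Introduction}

A \emph{split} of a simple graph $G$ is a graph $H$ obtained by replacing each vertex with one or more \emph{copies}, and each edge $uv$ with an edge between a copy of $u$ and a copy of $v$. It is a \emph{$k$-split} if no vertex has more than $k$ copies. Allowing an edge to be represented several times would change nothing below, since surplus edges can be deleted. We call $G$ \emph{$k$-splittable} if it has a planar $k$-split. The least such $k$ is the \emph{planar split thickness} $f(G)$.

The parameter arises when a network is drawn without crossings by showing some objects more than once. A reader must then locate every copy of an object, so one wants the largest number of copies to be small. We study how well this number can be computed.

\subsection{Related Work}

Splits go back to Heawood's empire problem. Jackson and Ringel~\cite{JR} proved that $f(K_n)\le\max\{2,\lceil n/6\rceil\}$. In the terminology of Knauer and Ueckerdt~\cite{KU}, $f$ is a folded covering number. It is at most the \emph{thickness} $\theta(G)$, the least number of planar subgraphs that partition the edges of $G$.

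The closest work is that of Eppstein et al.~\cite{E}. They showed that 2-splittability is NP-hard for graphs of maximum degree 15 and asked about smaller degrees. They also showed that the pseudoarboricity, the least number of pseudoforests that partition the edges, lies between $f(G)$ and $3f(G)$. We know of no later improvement of either result, nor of an inapproximability factor larger than the $3/2$ that follows from the first. Two other topics of their paper have been settled. Cao, West and Yang~\cite{CWY} determined $f(K_{m,n})$, and they observed that the question in~\cite{E} about graphs of given genus is answered by a theorem of Xu and Zha~\cite{XZ}.

Deciding whether $\theta(G)\le k$ is NP-complete for $k=2$ by Mansfield~\cite{M}, and for every $k\ge3$ by Lee, Liu and Tsai~\cite{LLT}. The latter proof uses an unspecified edge-maximal graph as a gadget. We use an edge-minimal obstruction in a similar way. The idea of exploiting triangles to improve on forests is familiar from the maximum planar subgraph problem~\cite{CFFK}.

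\subsection{Our Contribution}

In Sections~\ref{sec:degree} and~\ref{sec:np} we classify $k$-splittability for graphs of maximum degree $\Delta$. The problem is polynomial if $k=1$ or $\Delta\le2k$, and NP-complete in all other cases (Theorem~\ref{thm:np}). For $k=2$ this lowers the degree bound from 15 to the optimal value~5.

In Section~\ref{sec:approx} we turn to approximation. For each $k\ge100$, it is NP-hard to distinguish $f(G)\le k$ from $f(G)>2k-10\sqrt k$ (Theorem~\ref{thm:gap}). On the other hand, a planar split with
\[
\min\bigl\{\lfloor 7k/3\rfloor+1,\ (\sqrt{2k+1}+7)^2\bigr\}
\]
copies per vertex can be found in polynomial time, where $k=f(G)$ (Theorems~\ref{thm:local} and~\ref{thm:two}). This is less than $3k$ for every $k\ge2$. Unless P${}={}$NP, the best asymptotic approximation ratio is therefore exactly~2. We do not determine the best ratio that holds for all $k$ without an additive term; our results place it between 2 and $8/3$. Section~\ref{sec:con} lists the remaining questions.

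Throughout, we use that planarity is preserved when two planar graphs are joined by a bridge, or glued along one vertex or one edge. By Euler's formula, an $n$-vertex subgraph of a $k$-splittable graph has fewer than $3kn$ edges, and fewer than $2kn$ if it is bipartite.

\section{Graphs with Maximum Degree $2k+1$}\label{sec:degree}

A graph of maximum degree at most $2k$ has a $k$-split of maximum degree at most two, so it is $k$-splittable. The following girth argument shows that this fails at degree $2k+1$. It appears for thickness in~\cite{SSV}, and a version for 2-splits is in~\cite{E}.

\begin{lemma}\label{lem:girth}
For every $k\ge1$, some graph of maximum degree $2k+1$ is not $k$-splittable.
\end{lemma}
\begin{proof}
Take a $(2k+1)$-regular graph of girth at least $g=4k+2$~\cite{ES}, say with $n$ vertices. A cycle in a split projects to a closed trail, so every split has girth at least $g$. A planar $k$-split would thus have fewer than $\frac{g}{g-2}kn=(2k+1)n/2$ edges, which is too few.
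\end{proof}

Fix $k$, and let $B$ be an edge-minimal subgraph of this graph that is not $k$-splittable. Fix an edge $uv$ of $B$. A \emph{lock} at a vertex $x$ consists of a new copy of $B-uv$, joined to $x$ by the edges $xu$ and $xv$. The lock raises the degree of $x$ by two, and its own vertices have degree at most $2k+1$. Its size depends only on $k$. We show that each lock uses up exactly one copy of $x$.

\begin{lemma}\label{lem:lock}
Let $G$ be a graph with capacities $c\colon V(G)\to\{1,\dots,k\}$. Form $G^+$ by attaching $k-c(x)$ locks at each vertex $x$. Then $G^+$ is $k$-splittable if and only if $G$ has a planar split with at most $c(x)$ copies of each vertex $x$.
\end{lemma}
\begin{proof}
Suppose that $G$ has such a split. For each lock at $x$, take a planar $k$-split of $B-uv$. Join a copy of $u$ to an existing copy of $x$ by a bridge, and attach a new copy of $x$ as a leaf to a copy of $v$. The result is a planar $k$-split of $G^+$.

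Conversely, let $H$ be a planar $k$-split of $G^+$. Consider a lock $\lambda$ at $x$. Let $H_\lambda\subseteq H$ be the split of its copy of $B-uv$, and let $x'u'$ and $x''v'$ be the edges representing $xu$ and $xv$. The graph $H_\lambda+u'v'$ is a $k$-split of $B$, so it is not planar. Hence $u'$ and $v'$ lie in the same component of $H_\lambda$. This gives a path $R_\lambda$ from $x'$ to $x''$, closed if $x'=x''$, with its interior in $H_\lambda$.

Form a multigraph on the copies of $x$, with one edge $x'x''$ for each lock at $x$. Suppose that the edge of $\lambda$ lies on a cycle, possibly a loop. Then the paths of the other locks on this cycle, together with $x'u'$ and $x''v'$, join $u'$ to $v'$ outside $H_\lambda$. So $H$ contains a subdivision of $H_\lambda+u'v'$, a contradiction.

The multigraph is therefore a forest with $k-c(x)$ edges and at most $k$ vertices, and it has at most $c(x)$ components. Contract all paths $R_\lambda$ and delete the remaining lock vertices. This yields the required planar split of $G$.
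\end{proof}

\section{NP-hardness}\label{sec:np}

By Lemma~\ref{lem:lock}, it suffices to prove hardness for graphs of maximum degree three with capacities 1 and~2. Our construction is a subcubic version of the one in~\cite{E}, with vertices of capacity~1 in place of their $K_{12}$ attachments. As there, we reduce from \textsc{Planar Cycle 3-SAT}. This is 3-SAT restricted to formulas whose variable--clause incidence graph stays planar after adding a given cycle through all clause vertices. It is NP-complete~\cite{KLN}.

Fix a planar embedding of the incidence graph with its cycle. We build a graph $G$ from three kinds of parts.
\begin{itemize}
\item \emph{The clause cycle.} Keep the given cycle, and write $\beta_C$ for the vertex of clause $C$.
\item \emph{Clause gadgets.} For each clause $C$, take a $K_{3,3}$ with sides $\{r,r_2,r_3\}$ and $\{s,s_2,s_3\}$. Subdivide $rs$ by a vertex $b$, and join $b$ to $\beta_C$. Call $rs_2$, $rs_3$ and $sr_2$ the \emph{legs}, with \emph{inner ends} $r$, $r$ and $s$. For each literal of $C$, subdivide a different leg by an \emph{occurrence vertex}.
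\item \emph{Variable gadgets.} For each variable $x$, take a $K_{3,3}$ with one edge removed, and call the ends of that edge $t_x$ and $t_{\bar x}$. For each literal $\lambda\in\{x,\bar x\}$, attach a \emph{literal path} $t_\lambda,y_1,\dots,y_j$, with one vertex $y_i$ for each occurrence of $\lambda$. The occurrences are listed in their cyclic order around $x$. Join each $y_i$ to its occurrence vertex.
\end{itemize}
Occurrence vertices have capacity 2, and all other vertices have capacity~1. The maximum degree is three. Note that a clause gadget remains connected when its occurrence vertices are deleted.

\begin{lemma}\label{lem:yes}
If the formula is satisfiable, then $G$ has a planar split within the capacities.
\end{lemma}
\begin{proof}
Choose one true literal in each clause. At its occurrence vertex, give the edge to the outer end of the leg a copy of its own. At every other occurrence vertex, give the edge to the literal path a copy of its own.

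To see that this split is planar, start with the embedded incidence graph and cycle. For each variable, keep only the edges for occurrences of its true literal. Expand the variable into the path $y_1,\dots,y_j$ of that literal, which respects the cyclic order. Then delete the edges of occurrences that were not chosen. Each $\beta_C$ now has exactly one edge $y_i\beta_C$ to a literal path.

Subdivide this edge by three vertices: the chosen occurrence vertex, the inner end of its leg, and $b$. With the chosen leg removed, the clause gadget is a subdivision of $K_{3,3}$ minus an edge, so it is planar. Glue it in along the edge between the inner end and $b$. It remains to add the variable gadgets with the paths of their false literals, and the leaves. These are planar graphs attached by at most one bridge each.
\end{proof}

\begin{lemma}\label{lem:no}
If $G$ has a planar split within the capacities, then the formula is satisfiable.
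\end{lemma}
\begin{proof}
Call an occurrence vertex \emph{active} if its edge to the literal path shares a copy with one of its other edges. If it is not active, its two leg edges share a copy. Every clause therefore has an active occurrence, since otherwise its gadget would survive as a subdivided $K_{3,3}$.

Suppose that both $x$ and $\bar x$ have active occurrences. The clause cycle and the clause gadgets without their occurrence vertices form a connected graph, none of whose vertices is split. The two active occurrences connect the literal paths of $x$ and $\bar x$ to this graph. We obtain a path from $t_x$ to $t_{\bar x}$ that completes the variable gadget to a subdivided $K_{3,3}$, a contradiction. So we can make all literals with an active occurrence true, and this satisfies the formula.
\end{proof}

\begin{theorem}\label{thm:np}
For every fixed $k\ge2$, deciding whether a graph is $k$-splittable is NP-complete, even for $(2k+1)$-regular graphs.
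\end{theorem}
\begin{proof}
Membership in NP is clear. By Lemmas~\ref{lem:lock}--\ref{lem:no}, the graph $G^+$ is $k$-splittable exactly when the formula is satisfiable. Its maximum degree is at most $3+2(k-1)=2k+1$.

To make it regular, let $R$ be obtained from $K_{2k+3}$ by deleting the edges of a three-vertex path and a perfect matching on the other $2k$ vertices. One vertex of $R$ has degree $2k$, and the others have degree $2k+1$. The graph $R$ is $k$-splittable by~\cite{JR}. For each missing unit of degree in $G^+$, attach a copy of $R$ by a bridge to its vertex of degree $2k$. This does not affect $k$-splittability.
\end{proof}

\section{Approximation}\label{sec:approx}

We first prove the lower bound. We then introduce a way of encoding planar splits and use it in two algorithms.

\subsection{Hardness of Approximation}

We use the following special case of a theorem of Guruswami and Lee.

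\begin{theorem}[Guruswami and Lee~{\cite[Theorem~1.1]{GL}}]\label{thm:GL}
For all fixed integers $q,C\ge2$, it is NP-hard to distinguish the following two cases for a $q^2$-uniform hypergraph.
\begin{enumerate}
\item[(i)] There is a vertex coloring with $q$ colors in which each color occurs at least $q-1$ times in each hyperedge.
\item[(ii)] Every vertex coloring with $C$ colors has a monochromatic hyperedge.
\end{enumerate}
\end{theorem}

We may assume that no hyperedge repeats a vertex, by the following cloning step, also used in~\cite{GHM}. Replace each vertex by $Cq^2$ clones, and each hyperedge by all choices of distinct clones for its positions. Case~(i) is clearly preserved. So is case~(ii), because in any $C$-coloring each vertex has $q^2$ clones of one color.

Fix $q\ge10$, and put $s=q^2$ and $C=4qs+12s\cdot2^{qs}$. Given such a hypergraph, we construct a bipartite graph $G$. Take a set $A$ of $12s\cdot qs$ \emph{hubs}. A \emph{frame} is an array $\alpha$ of distinct hubs $\alpha(i,j)$ with $q$ rows and $s$ columns. A \emph{palette} of $\alpha$ is a set of its hubs with at most $q-1$ in each row and at most one in each column.

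For every frame $\alpha$, take a separate copy of the hypergraph, with vertex set $V_\alpha$. Let $U$ be the union of $A$ and all sets $V_\alpha$. For each hyperedge $e\subseteq V_\alpha$ and each palette $P$ of $\alpha$, add a \emph{test vertex} adjacent to all of $e\cup P$. There are no other edges. The numbers of frames and palettes depend only on $q$, so $G$ has polynomial size.

\begin{lemma}\label{lem:gapyes}
In case \textup{(i)}, $\theta(G)\le s$.
\end{lemma}
\begin{proof}
Let $\chi$ be the coloring, with colors $1,\dots,q$. For $j=1,\dots,s$, define an auxiliary star forest $S_j$ on $U$ by joining each $w\in V_\alpha$ to $\alpha(\chi(w),j)$.

Consider the test vertex $z$ of $e$ and $P$. Match each hub $\alpha(i,j)\in P$ to its own vertex $w\in e$ of color $i$, and put the edges from $z$ to these two vertices in layer $j$. This uses $|P|$ different layers. Put the remaining $s-|P|$ edges at $z$ into the other $s-|P|$ layers, one in each.

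In layer $j$, each test vertex is either a leaf or adjacent to exactly the two ends of an edge of $S_j$. Hence each layer is planar.
\end{proof}

\begin{lemma}\label{lem:gapno}
In case \textup{(ii)}, $f(G)>2s-6q$.
\end{lemma}
\begin{proof}
Suppose that $G$ has a planar $(2s-6q)$-split. Replace each copy of a test vertex that has degree at least two by an edge between two of its neighbors, and delete the other copies of test vertices. The result is planar, and it projects to a $2s$-splittable graph $F$ on $U$. If $e\cup P$ is independent in $F$, then all copies of its test vertex had degree at most one. It therefore suffices to find an independent set $e\cup P$ of size more than $2s-6q$.

Every subgraph of $F$ has average degree less than $12s$, so $F$ has a proper coloring $\psi$ with $12s$ colors. Some $qs$ hubs have the same color. Arrange them in a frame $\alpha$. For $w\in V_\alpha$, let $\Lambda(w)$ be the set of its $F$-neighbors in this frame, and call $w$ \emph{heavy} if $|\Lambda(w)|\ge5s$. If there are $h$ heavy vertices, the edge bound for bipartite subgraphs gives $5sh<4s(h+qs)$. Hence $h<4qs$.

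Give each heavy vertex a color of its own, and give every other $w\in V_\alpha$ the color $(\psi(w),\Lambda(w))$. This uses at most $C$ colors, so some hyperedge $e$ is monochromatic. Then $e$ is independent in $F$, and its vertices have a common set $\Lambda$ with $|\Lambda|<5s$.

Divide the columns of $\alpha$ into $q$ bands of $q$ columns each. For each $\sigma\in\mathbb Z_q$, take from each row $i$ the first $q-1$ hubs in band $i+\sigma$ (modulo $q$). This gives $q$ disjoint palettes of size $s-q$. One of them contains fewer than $5q$ hubs of $\Lambda$. Deleting those hubs leaves a palette $P$ with $|P|>s-6q$, and $e\cup P$ is independent in $F$.
\end{proof}

\begin{theorem}\label{thm:gap}
For every fixed $k\ge100$, it is NP-hard to distinguish bipartite graphs with $f(G)\le\theta(G)\le k$ from bipartite graphs with $\theta(G)\ge f(G)>2k-10\sqrt k$.
\end{theorem}
\begin{proof}
Apply Lemmas~\ref{lem:gapyes} and~\ref{lem:gapno} with $q=\lfloor\sqrt k\rfloor$. Since $k-2q\le s\le k$, we have $2s-6q\ge2k-10\sqrt k$.
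\end{proof}

Taking $k$ large gives the following consequence.

\begin{corollary}\label{cor:gap}
Let $\varepsilon>0$ and $c$ be constants. Unless \textup{P${}={}$NP}, no polynomial-time algorithm returns a value between $f(G)$ and $(2-\varepsilon)f(G)+c$ for all bipartite graphs $G$. The same holds for $\theta$.
\end{corollary}

For bipartite graphs the pseudoarboricity lies between $\theta(G)$ and $2f(G)$, by the argument of~\cite{E} with the bipartite edge bound. On these graphs, the factor 2 is thus optimal for both parameters.

\subsection{Tilings}

A \emph{corner at $v$} is a pair of edges $\{va,vb\}$ such that $ab$ is also an edge, called the \emph{base} of the corner. A \emph{tile at $v$} is either a corner at $v$ or a \emph{single} edge incident to $v$. A \emph{tiling} is a partition of $E(G)$ into tiles, each assigned to its vertex. The \emph{load} of $v$ is the number of tiles at $v$. An edge may be the base of any number of corners.

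\begin{lemma}\label{lem:tiling}
Suppose that a tiling has all loads at most $K$, and that every vertex of load $K$ has a single tile. Then a planar $K$-split can be constructed from it in polynomial time.
\end{lemma}
\begin{proof}
Create a \emph{root copy} $v_0$ of each vertex $v$, and one further copy of $v$ for each tile at $v$. To \emph{grow} a corner whose base has been drawn, join the copy of the corner to both ends of the drawn base. This preserves planarity.

Let both edges of each corner point to its base. Every component of the resulting digraph on $E(G)$ either is an in-tree whose sink is a single tile, or contains exactly one cycle. We build a planar \emph{piece} for each component.

If the sink is the single tile $va$ at $v$, join the copy of this tile to $a_0$. Then grow the corners of the component in order of their distance from the sink.

Otherwise, choose an edge $va$ on the cycle, belonging to the corner $\{va,vb\}$ with copy $v'$. The edge $vb$ is not on the cycle, since it points to the same edge as $va$. Deleting the pointers of $va$ and $vb$ leaves two in-trees, with sinks $va$ and $vb$, and the first contains $ab$. Draw $v'a_0$ and grow the corners of the first tree. This gives a 2-tree that contains a copy $b'$ of $b$. Add the edge $v'b'$. The graph is still planar: a 2-tree contains no subdivision of $K_4$, whereas a Kuratowski subgraph minus an edge contains one. Now grow the corners of the second tree.

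Each piece contains exactly one root copy, and different pieces share only root copies. Finally, for each vertex $v$ of load $K$, choose a single tile $va$ at $v$ and identify its copy with $v_0$. Each root copy chooses at most one edge $v_0a_0$ in this way, so these edges form a pseudoforest. Every piece is glued to this pseudoforest along one edge or one vertex. The result is planar and has at most $K$ copies of each vertex.
\end{proof}

By a \emph{triangular face} of a plane graph we mean a bounded face whose boundary is a 3-cycle. A plane graph with $n$ vertices, $m$ edges and $t$ triangular faces satisfies
\begin{equation}\label{eq:euler}
m\le 2n+t/2.
\end{equation}
Indeed, for $n\ge3$ we may connect the graph by bridges, and Euler's formula then gives $m\le2n-4+(t+1)/2$. So a $k$-splittable graph with many more than $2k$ edges per vertex contains many triangles, and these supply corners.

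\subsection{An $8/3$-Approximation}

Our first algorithm is a local search organized like the push--relabel method~\cite{GT}. It takes an integer $K\ge2$ and maintains an orientation of the $n$-vertex graph $G$, initially arbitrary. Let $\nu(v)$ be the smaller of $K-1$ and the matching number of $G[N^+(v)]$. Define the load of $v$ as
\[
\ell(v)=|N^+(v)|-\nu(v).
\]
Gaining an outgoing arc raises the load by 0 or 1. Group the outgoing arcs of each vertex $v$ into $\nu(v)$ corners and singles. If all loads are at most $K$, this tiling satisfies the hypothesis of Lemma~\ref{lem:tiling}.

Number the vertices as $i(v)\in\{1,\dots,n\}$. Each vertex has a label $h(v)$, initially 0, and a rank $\rho(v)=nh(v)+i(v)$. Write $x\prec y$ if $\rho(x)<\rho(y)$; this implies $h(x)\le h(y)$. We maintain the invariant
\begin{equation}\label{eq:valid}
h(w)\le h(u)+1\quad\text{for every arc }u\to w,
\end{equation}
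and repeat the following steps as long as possible.
\begin{enumerate}
\item[(a)] Reverse a directed path of one or two arcs from $x$ to $y$, where $x\prec y$, provided that~\eqref{eq:valid} is preserved and no load increases to a value above $K$.
\item[(b)] If (a) does not apply, increment the label of a vertex $w$ with $\ell(w)<K$ and $h(w)<n$.
\end{enumerate}
Step~(b) preserves~\eqref{eq:valid}, because any arc $u\to w$ with $u\prec w$ could have been reversed by~(a). There are at most $n^2$ steps of type~(b). The integer $\sum_v|N^+(v)|\rho(v)$ is polynomially bounded, never decreases, and increases in each step of type~(a). Hence the algorithm runs in polynomial time.

\begin{lemma}\label{lem:local}
If $G$ is $k$-splittable and $K=\lfloor7k/3\rfloor+1$, then the algorithm ends with all loads at most $K$.
\end{lemma}
\begin{proof}
Suppose that some final load exceeds $K$. That vertex always had load above $K$, so its label is 0. Some value $j\in\{1,\dots,n\}$ is therefore not a label. Let $S=\{v:h(v)<j\}$ and $N=|S|$. By~\eqref{eq:valid}, no arc leaves $S$. Vertices of load less than $K$ have label $n$, so all loads in $S$ are at least $K$. Write $\sum_{v\in S}\ell(v)=KN+X$, where $X>0$. Let $m$ be the number of edges of $G[S]$, and let $p=\sum_{v\in S}\nu(v)$. Then $KN+X=m-p$.

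Fix $\nu(v)$ disjoint corners among the outgoing arcs of each $v\in S$. Call $v$ \emph{saturated} if $\nu(v)=K-1$. An arc is \emph{marked} if it lies in one of these corners or its tail is saturated. Let $c$ be the number of marked arcs that lie in none of the corners. The corners at an unsaturated vertex form a maximum matching. Thus:
\begin{enumerate}
\item[(A)] If $w\to y$ and $w\to z$ are unmarked, then $y$ and $z$ are not adjacent.
\item[(B)] If $u\to w$ is an arc, $w\to z$ is unmarked, and $u$ is adjacent to $z$, then gaining the arc $w\to u$ does not raise $\ell(w)$. Since step~(a) does not apply, $w\prec u$.
\end{enumerate}

Embed a planar $k$-split of $G[S]$. Its $t$ triangular faces project to $t$ distinct triangles of $G[S]$, and each edge lies in at most two of them. Each triangle contains a marked arc, by~(A) if it is transitive and by~(B) if it is cyclic. Call one of the $t$ triangles \emph{lonely} if it has exactly one marked arc $w\to y$. If $x$ is its third vertex, then (A) and (B) leave two possibilities:
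\begin{itemize}
\item the triangle is transitive, and $w\to x$ is an unmarked arc; or
\item the triangle is the cycle $w\to y\to x\to w$, and $x\prec y\prec w$.
\end{itemize}

Suppose that both arcs $w\to y$ and $w\to y'$ of one of our corners lie in lonely triangles, with third vertices $x$ and $x'$. We claim that $x=x'$. If both triangles are transitive and $x\ne x'$, then replacing $yy'$ by $xy$ and $x'y'$ enlarges the matching at the unsaturated vertex $w$. If just one is transitive, say the first, the same replacement shows that step~(a) can reverse $x'\to w$.

If both are cyclic, assume that $y'\prec y$. Then $x'\prec y$. Reverse the path $x'\to w\to y$. The load of $x'$ does not rise. Neither does that of $w$, where $x'y'$ replaces $yy'$, nor that of $y$, by~(B). The new arcs satisfy~\eqref{eq:valid}, since $h(x')\le h(w)$ and $h(w)\le h(x)+1\le h(y)+1$. So step~(a) applies again. These contradictions prove the claim.

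Let each of the $t$ triangles share one unit equally among its marked arcs. By the claim, either one arc of a corner lies in no lonely triangle, or both lie in exactly one. In either case the corner receives at most 3. Hence $t\le3p+2c$, and~\eqref{eq:euler} gives $m-3p/2\le2kN+c$. Together with $m\le3kN$, this yields
\[
KN+X=\tfrac23\bigl(m-\tfrac32p\bigr)+\tfrac13m\le\tfrac73kN+\tfrac23c.
\]
A saturated vertex $v$ contributes $1+\ell(v)-K$ to $c$. The number of saturated vertices is at most
\[
\frac{p}{K-1}\le\frac{(3k-K)N}{K-1}\le\frac N2,
\]
because $3K\ge7k+1$. So $c\le N/2+X$, and
\[
KN+X\le\tfrac13(7k+1)N+\tfrac23X\le KN+\tfrac23X.
\]
This contradicts $X>0$.
\end{proof}

We first test $G$ for planarity, and otherwise try $K=2,3,\dots$ until the algorithm succeeds. Lemmas~\ref{lem:tiling} and~\ref{lem:local} give the following result. The ratio $(\lfloor7k/3\rfloor+1)/k$ is largest, over $k\ge2$, at $k=3$.

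\begin{theorem}\label{thm:local}
A planar $(\lfloor7f(G)/3\rfloor+1)$-split of a graph $G$ can be found in polynomial time. In particular, planar split thickness can be approximated within a factor of $8/3$.
\end{theorem}

\subsection{Asymptotic Ratio 2}

Our second algorithm finds a mixture of tilings with average load at most $2k$ and rounds it. Given nonnegative vertex weights $y$, the \emph{cost} of a tiling is $\sum_vy(v)\,\mathrm{load}(v)$.

\begin{lemma}\label{lem:weight}
For all nonnegative weights $y$, a $k$-splittable graph has a tiling of cost at most $2k\sum_vy(v)$.
\end{lemma}
\begin{proof}
Give each copy in a planar $k$-split $H$ the weight of its original vertex. A tiling of $H$ projects to a tiling of $G$ of the same cost. It thus suffices to tile a plane graph $H$ at a cost of at most twice its total weight.

Order the vertices $v_1,\dots,v_n$ of $H$ so that their weights satisfy $y_1\ge\dots\ge y_n$. Let $H_i$ be the plane subgraph induced by $v_1,\dots,v_i$. We say that $v_i$ \emph{owns} its $d_i$ incident edges in $H_i$. Making every edge a single tile at its owner costs $\sum_id_iy_i$.

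Each triangular face of $H_i$ incident to $v_i$ determines a corner at $v_i$, and we put these corners in a family $\mathcal C$. Call $v=v_i$ a \emph{center} if $d_i>0$ and all faces of $H_i$ incident to $v$ are triangular. In that case $d_i\ge3$, and the neighbors of $v$ in $H_i$ form a cycle that bounds a bounded face $D_i$ of $H_{i-1}$. Let $a=v_j$ be the last vertex of this cycle in our order, and let $b$ be next to $a$ on the cycle. We remove $\{va,vb\}$ from $\mathcal C$. If $d_i\ge4$, we insert the \emph{shifted} corner $\{av,ab\}$ at $a$ in its place.

Let $c_i$ be the number of corners in $\mathcal C$ that arise from $v_i$, including its shifted corner. Using any one of them in place of two single tiles saves exactly $y_i$.

Consider the graph on $E(H)$ whose edges are the corners in $\mathcal C$. We claim that it is a disjoint union of paths. For a shifted corner as above, $D_i$ is a non-triangular face of $H_j$ incident to $a$. In particular, $a$ is not a center. Different centers have different faces $D_i$, since $D_i$ contains $v_i$ but no earlier vertex. So an edge owned by a non-center $v_j$ lies in at most one corner for each of its two sides in $H_j$. The edges owned by a center $v$ form a path from $va$ to $vb$. Here $vb$ lies in only one corner, and $va$ lies in at most two. All degrees are therefore at most two.

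A cycle through a shifted corner would have to follow such a path to $vb$, where it could not continue. A cycle without shifted corners would go all the way around a center, but we removed one corner at each center. This proves the claim.

Hence $\mathcal C$ is the union of two matchings. Using the one that saves more, we obtain a tiling of cost at most $\sum_i(d_i-c_i/2)y_i$.

The graph $H_i$ has at most $c_i$ more triangular faces than $H_{i-1}$. Indeed, the new triangular faces are those incident to $v_i$, and there are $c_i$ of them unless $v_i$ is a center with $d_i=3$. In that case there are $c_i+1$, but the triangular face $D_i$ is lost. Applying~\eqref{eq:euler} to $H_i$ gives $\sum_{j\le i}(d_j-c_j/2)\le2i$ for all $i$. Since the weights are nonnegative and nonincreasing, summation by parts bounds the cost by $2\sum_iy_i$.
\end{proof}

\begin{lemma}\label{lem:LP}
Given an $n$-vertex graph $G$ with $f(G)=k$, we can find in polynomial time a list of $N$ tilings, where $N=O(n^2)$ is a power of two, in which every vertex has average load at most $2k+1$.
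\end{lemma}
\begin{proof}
Consider the linear program that minimizes the largest average load over all convex combinations of tilings. Its dual maximizes the least cost of a tiling over all weights $y\ge0$ with sum~1. By Lemma~\ref{lem:weight}, the optimum is at most $2k$.

A cheapest tiling for given weights can be found by maximum-weight matching. The nodes are the edges of $G$, and each corner joins its two edges. Its weight is what it saves compared with two single tiles at their lighter endpoints. This solves the separation problem for the dual. The ellipsoid method~\cite{GLS} then finds an optimal combination of at most $n+1$ tilings in polynomial time.

Let $N$ be the least power of two with $N\ge n(n+1)$. Round each coefficient up or down to a multiple of $1/N$, keeping the sum equal to 1. All loads are less than $n$, so each average changes by at most~1.
\end{proof}

We now halve the list repeatedly by cutting alternating paths into short parts, an idea also used for matchings with budgets~\cite{CVZ}. To choose between the parts, we use the vector form of the Beck--Fiala theorem~\cite{BF}: given vectors of $\ell_1$-norm at most $t$, one can find in polynomial time a signed sum of them with $\ell_\infty$-norm at most $2t$.

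We recall its proof. Start with all coefficients zero, and call a coefficient floating while it lies in $(-1,1)$. Call a coordinate active if its entries in the floating vectors have absolute sum above $t$. There are fewer active coordinates than floating coefficients. So we can move the floating coefficients, keeping the active coordinates of the sum zero, until one more coefficient reaches $\pm1$. Once a coordinate is inactive, it changes by at most $2t$.

\begin{lemma}\label{lem:halve}
Given $2N$ tilings whose loads sum to at most $L$ at every vertex, where $L>0$, we can find in polynomial time $N$ tilings whose loads sum to at most $(\sqrt{L/2}+2)^2$ at every vertex.
\end{lemma}
\begin{proof}
Pair up the tilings. For each pair $T,T'$, form a bipartite multigraph on the tiles of $T$ and $T'$, in which each edge of $G$ joins the two tiles that contain it. Singles have degree one and corners have degree two, so the components are paths and cycles.

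Let $r=\lceil\sqrt{L/6}\,\rceil$. Along each component, group the corners into disjoint windows of $r$ consecutive corners, leaving fewer than $r$ over. We select one corner from each window so that, over all pairs, at most $\lceil L/r\rceil$ selected corners are at any one vertex. Giving weight $1/r$ to each corner of each window solves this assignment problem fractionally, so a flow computation finds an integral solution.

Replace each selected corner by two singles at the same vertex. Every total load is now at most $L+\lceil L/r\rceil$, and every component has at most $3r$ tiles.

In a component, the tiles from $T$ and those from $T'$ partition the same set of edges. Choosing one side in each component therefore gives one tiling for each pair. The difference between the load vectors of the two sides has $\ell_1$-norm at most $3r$. Apply the Beck--Fiala theorem to these differences, for all components of all pairs together. The resulting choice has total load at most
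\[
\frac{L+\lceil L/r\rceil}{2}+3r\le\frac L2+\sqrt{6L}+\frac72\le\bigl(\sqrt{L/2}+2\bigr)^2
\]
at every vertex.
\end{proof}

\begin{theorem}\label{thm:two}
Given a graph $G$ with $f(G)=k$, we can find in polynomial time a planar split with at most $(\sqrt{2k+1}+7)^2=2k+O(\sqrt k)$ copies of each vertex.
\end{theorem}
\begin{proof}
Start with the $N$ tilings of Lemma~\ref{lem:LP}, whose total loads are at most $N(2k+1)$. Apply Lemma~\ref{lem:halve} until one tiling remains, each time taking $L$ to be the current largest total load. Each round replaces $\sqrt L$ by at most $\sqrt L/\sqrt2+2$. The maximum load $M$ of the final tiling thus satisfies
\[
\sqrt M\le\sqrt{2k+1}+2\sum_{j\ge0}2^{-j/2}=\sqrt{2k+1}+4+2\sqrt2.
\]
It follows that $M+1\le(\sqrt{2k+1}+7)^2$. Now apply Lemma~\ref{lem:tiling} with $K=M+1$.
\end{proof}

\section{Conclusion}\label{sec:con}

For each $k\ge2$, recognizing $k$-splittable graphs is NP-complete at degree $2k+1$, the first degree at which the answer can be negative. Unless P${}={}$NP, the number of copies that a polynomial-time algorithm can guarantee for a $k$-splittable graph is $2k\pm O(\sqrt k)$.

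It remains open whether a planar $2k$-split can always be found in polynomial time. The first open case is $k=2$, where Theorem~\ref{thm:local} gives five copies. For ordinary thickness, Corollary~\ref{cor:gap} gives a lower bound of 2 on the approximation ratio. Our algorithms do not arrange their pieces into layers, so they do not improve the known upper bound of 3 for that problem.

\begin{thebibliography}{99}
\bibitem{BF} J.~Beck, T.~Fiala. ``Integer-making'' theorems. \emph{Discrete Appl. Math.} 3 (1981), 1--8.
\bibitem{CFFK} G.~C\u{a}linescu, C.~G. Fernandes, U.~Finkler, H.~Karloff. A better approximation algorithm for finding planar subgraphs. \emph{J. Algorithms} 27 (1998), 269--302.
\bibitem{CWY} W.~Cao, D.~B. West, Y.~Yang. On the bar visibility number of complete bipartite graphs. arXiv:1905.01874, 2019.
\bibitem{CVZ} C.~Chekuri, J.~Vondr\'ak, R.~Zenklusen. Multi-budgeted matchings and matroid intersection via dependent rounding. \emph{Proc. SODA}, 2011.
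\bibitem{E} D.~Eppstein, P.~Kindermann, S.~Kobourov, G.~Liotta, A.~Lubiw, A.~Maignan, D.~Mondal, H.~Vosoughpour, S.~Whitesides, S.~Wismath. On the planar split thickness of graphs. \emph{Algorithmica} 80 (2018), 977--994. arXiv:1512.04839.
\bibitem{ES} P.~Erd\H{o}s, H.~Sachs. Regul\"are Graphen gegebener Taillenweite mit minimaler Knotenzahl. \emph{Wiss. Z. Univ. Halle} 12 (1963), 251--257.
\bibitem{GHM} S.~Gaspers, T.~Z. He, S.~Mackenzie. NP-hardness and additive inapproximability of deterministic communication complexity. arXiv:2508.05597.
\bibitem{GT} A.~V. Goldberg, R.~E. Tarjan. A new approach to the maximum-flow problem. \emph{J. ACM} 35 (1988), 921--940.
\bibitem{GLS} M.~Gr\"otschel, L.~Lov\'asz, A.~Schrijver. \emph{Geometric Algorithms and Combinatorial Optimization}. Springer, 1988.
\bibitem{GL} V.~Guruswami, E.~Lee. Strong inapproximability results on balanced rainbow-colorable hypergraphs. \emph{Combinatorica} 38 (2018), 547--599. ECCC TR14-043.
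\bibitem{JR} B.~Jackson, G.~Ringel. Solution of Heawood's empire problem in the plane. \emph{J. Reine Angew. Math.} 347 (1984), 146--153.
\bibitem{KU} K.~Knauer, T.~Ueckerdt. Three ways to cover a graph. \emph{Discrete Math.} 339 (2016), 745--758.
\bibitem{KLN} J.~Kratochv\'il, A.~Lubiw, J.~Ne\v{s}et\v{r}il. Noncrossing subgraphs in topological layouts. \emph{SIAM J. Discrete Math.} 4 (1991), 223--244.
\bibitem{LLT} P.-H. Lee, T.-C. Liu, M.-T. Tsai. Determining the outerthickness of graphs is NP-hard. arXiv:2602.07607, 2026.
\bibitem{M} A.~Mansfield. Determining the thickness of graphs is NP-hard. \emph{Math. Proc. Cambridge Philos. Soc.} 93 (1983), 9--23.
\bibitem{SSV} O.~S\'ykora, L.~A. Sz\'ekely, I.~Vr\v{t}o. A note on Halton's conjecture. \emph{Inform. Sci.} 164 (2004), 61--64.
\bibitem{XZ} B.~Xu, X.~Zha. Thickness and outerthickness for embedded graphs. \emph{Discrete Math.} 341 (2018), 1688--1695.
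\end{thebibliography}

\end{document}
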